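\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
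\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bcR}{\bar{\cR}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rP}{\mathrm{P}}

\begin{document}

\title{Residual categories, hyperplane sections,\\ and the degree of the dual variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano variety of dimension~$n$ and index~$m$ with a full Lefschetz collection whose residual category is semisimple. Kuznetsov and Smirnov conjecture that, in Picard rank one, such a collection exists whenever the small quantum cohomology is semisimple. We prove that a smooth hyperplane section of~$X$ has a full exceptional collection if and only if $n<2m$, and that its residual category is then of Dynkin type.

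For $n\le 2m-3$ we show that either $X$ is dual defective, or its dual hypersurface has degree $2m/(2m-n)$. In the latter case the homological projective dual of~$X$ is a categorical resolution of this hypersurface if $n$ is even, and of the double cover branched along it if $n$ is odd. The proofs rest on a generation theorem that holds for arbitrary residual categories.
\end{abstract}

\maketitle

\section{Introduction}

Full exceptional collections are now known to exist on all rational homogeneous varieties~\cite{SvdK}. Their hyperplane sections are the next natural class to consider. The cohomology and quantum cohomology of these sections have been studied in~\cite{BP,BGLLRX,BBP}, with a view towards Dubrovin's conjecture.

On the categorical side the basic tool is restriction. A Lefschetz collection on~$X$, with its first block removed, remains exceptional on a hyperplane section~\cite{K08a}. The difficulty is to understand what is left over. For the Cayley plane with the collection of~\cite{FM}, Belmans, Kuznetsov, and Smirnov~\cite{BKS} showed, by a computation with $\rF_4$-equivariant bundles, that nothing is left. They deduced that the residual category of the section is of type~$\rA_2$. They also conjectured that the homological projective dual of the Cayley plane is a noncommutative resolution of the Cartan cubic.

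In this paper we show that all these phenomena are governed by two integers, the dimension and the index. Let $X\subset\bP(V)$ be a smooth nondegenerate projective variety with
\begin{equation*}
\dim X=n\ge2,\qquad \omega_X\cong\cO_X(-m),\qquad m\ge2 .
\end{equation*}
Consider a semiorthogonal decomposition
\begin{equation}
\label{eq:dbx}
\Db(X)=\langle\cR,\cB,\cB(1),\dots,\cB(m-1)\rangle .
\end{equation}
Its component~$\cR$ is the \emph{residual category}. We call $\cR$ \emph{semisimple} if it is generated by a completely orthogonal exceptional collection, possibly empty. Our main hypothesis is
\begin{itemize}
\item[$(\star)$] $\cB$ is generated by an exceptional collection and $\cR$ is semisimple.
\end{itemize}
According to~\cite[Conjecture~1.12]{KS}, every Fano variety of Picard rank one and index~$m$ with generically semisimple small quantum cohomology has such a decomposition. Some known cases are listed in~\S\ref{section:examples}.

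For a smooth hyperplane section $Y\subset X$ there is an induced decomposition
\begin{equation}
\label{eq:dby}
\Db(Y)=\langle\cR_Y,\cB,\cB(1),\dots,\cB(m-2)\rangle .
\end{equation}
Our first result settles the existence of exceptional collections on~$Y$ (see Proposition~\ref{proposition:orbit} for the precise shape of the quivers).

\begin{theorem}
\label{theorem:fec}
Assume~$(\star)$. For a smooth hyperplane section $Y\subset X$ the following are equivalent:
\begin{enumerate}
\item $\Db(Y)$ has a full exceptional collection;
\item $h^{p,q}(Y)=0$ for all $p\ne q$;
\item $n<2m$.
\end{enumerate}
If they hold, $\cR_Y$ is a product of derived categories of Dynkin quivers of types~$\rA$ and~$\rD$.
\end{theorem}

For instance, this gives full exceptional collections on all smooth hyperplane sections of $\Gr(3,7)$, $\Gr(3,8)$, the spinor fifteenfold, and the adjoint varieties of types~$\mathrm{B}_k$ and~$\rF_4$.

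Under a slightly stronger inequality the picture becomes rigid, and it is tied to the classical dual variety $X^\vee\subset\bP(V^\vee)$. Set
\begin{equation}
\label{eq:delta}
\delta\coloneqq\frac{2m}{2m-n}.
\end{equation}

\begin{theorem}
\label{theorem:degree}
Assume~$(\star)$ and $n\le 2m-3$. Then $X^\vee$ is a hypersurface if and only if $\cR\ne0$. In this case $\deg X^\vee=\delta$, and for every smooth hyperplane section~$Y$ the following holds.
\begin{enumerate}
\item If $n$ is even, $\cR$ is generated by $\delta$ exceptional objects and $\cR_Y\cong\Db(\rA_{\delta-1})$.
\item If $n$ is odd, $\cR$ is generated by $\delta/2$ exceptional objects and $\cR_Y\cong\Db(\rD_{\delta/2+1})$.
\end{enumerate}
\end{theorem}

Here $\rD_2=\rA_1\sqcup\rA_1$ and $\rD_3=\rA_3$. In both cases the degree of the dual variety is the Coxeter number of the residual category of the section. The same dichotomy describes the homological projective dual of~$X$, in the sense of~\cite{K07,Pe}.

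\begin{theorem}
\label{theorem:hpd}
Assume~$(\star)$, $n\le2m-3$, and $\cR\ne0$. The homological projective dual of~$X$ with respect to the Lefschetz decomposition~\eqref{eq:lefschetz} is a categorical resolution of~$X^\vee$ if $n$ is even. If $n$ is odd, it is a categorical resolution of the double cover of~$\bP(V^\vee)$ branched along~$X^\vee$.
\end{theorem}

A more precise version is Theorem~\ref{theorem:hpd-precise}. For the Cayley plane $(n,m)=(16,12)$ and $\delta=3$, so the results of~\cite{BKS} on~$\rF_4/\rP_4$ follow formally from~$(\star)$. So does their conjecture, if a noncommutative resolution is understood as a categorical one. The odd case includes $\Gr(3,6)$ and the spinor fifteenfold, whose duals are discussed in~\cite{De,BFS}.

Two limitations should be stated. We do not construct decompositions satisfying~$(\star)$, so for a variety such as $\rE_7/\rP_7$ our conclusions are conditional. Nor do we prove that the resolutions in Theorem~\ref{theorem:hpd} are given by coherent sheaves of algebras.

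\medskip

All three theorems are deduced from the following statement, in which $\cR$ and~$\cB$ are arbitrary (see Theorem~\ref{theorem:generation} for a version in families).

\begin{theorem}
\label{theorem:generation-intro}
Let~\eqref{eq:dbx} be any semiorthogonal decomposition. If $n\le2m-2$, the restrictions of objects of~$\cR$ generate~$\cR_Y$. If $n=2m-1$, they generate~$\cR_Y$ up to a semisimple direct factor.
\end{theorem}

The starting point is the formula of Kuznetsov and Perry~\cite{KP} for the Serre functor of~$\cR_Y$. It provides a morphism from the identity to a shift of the Serre functor, which is invertible modulo restrictions from~$X$. For $n\le2m-2$ the degree of this morphism is so large that it vanishes on every object. When $\cR=0$ the category~$\cR_Y$ is Calabi--Yau~\cite{K19}, and Theorem~\ref{theorem:generation-intro} becomes a statement about Calabi--Yau categories of nonpositive dimension. Such categories are treated in general in the recent preprint~\cite{CY}, which we do not use.

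The second ingredient is the analysis of the orbits of the induced polarization on~$\cR$, introduced in~\cite[Theorem~2.6]{BKS}. There the restricted collection is assumed to be full. Without this assumption each orbit contributes one more object, whose endomorphism algebra has dimension at most two. Theorem~\ref{theorem:generation-intro} forces this algebra to be smooth, hence equal to~$0$ or~$\bC\times\bC$. These two options are the types~$\rA$ and~$\rD$.

In~\S\ref{section:generation} we prove the generation theorem, and in~\S\ref{section:sections} we deduce Theorem~\ref{theorem:fec}. In~\S\ref{section:dual} we prove Theorems~\ref{theorem:degree} and~\ref{theorem:hpd}. Examples are collected in~\S\ref{section:examples}.

\medskip

\textbf{Conventions.}
The base field is~$\bC$. Categories, functors, and morphisms of functors are enhanced, as in~\cite{KP}, and functors are derived. The subcategory \emph{generated} by a set of objects is the smallest thick subcategory containing it.

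\section{Residual categories of families of hyperplane sections}
\label{section:generation}

In this section~\eqref{eq:dbx} is an arbitrary semiorthogonal decomposition.

\subsection{Residual categories and their Serre functors}
\label{subsection:residual}

By~\cite[Theorem~2.8]{KS} the \emph{induced polarization} $\tau(R)=\bL_\cB(R(1))$, where $\bL$ denotes left mutation, is an autoequivalence of~$\cR$, and
\begin{equation}
\label{eq:tau-m}
\tau^m\cong\bS_\cR^{-1}[n].
\end{equation}
Similarly, $\cR_Y$ has an autoequivalence~$\tau_Y$ with $\tau_Y^{m-1}\cong\bS_{\cR_Y}^{-1}[n-1]$. Restriction to~$Y$ maps $\cR$ to~$\cR_Y$ and intertwines $\tau$ with~$\tau_Y$, see~\cite[Lemma~2.5]{BKS}.

Let $P\subseteq\bP(V^\vee)$ be a linear subspace of dimension $t\ge0$, and let
\begin{equation*}
i\colon\cH_P\hookrightarrow X\times P,\qquad \pi\colon\cH_P\to P
\end{equation*}
be the corresponding flat family of hyperplane sections. We call $P$ \emph{regular} if $\cH_P$ is smooth. A point is regular if and only if it does not lie on~$X^\vee$. The whole space~$\bP(V^\vee)$ is regular, and by Bertini's theorem so is a general subspace of any dimension. Set
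\begin{equation*}
\kappa\coloneqq n+t+1-2m .
\end{equation*}

\begin{theorem}[{\cite[Theorem~1.1]{KP}}]
\label{theorem:kp}
Let $P$ be regular. The functor~$i^*$ is fully faithful on $\cB\boxtimes\Db(P)$, and there is a $P$-linear semiorthogonal decomposition
\begin{equation*}
\Db(\cH_P)=\langle\bcR_P,\cB\boxtimes\Db(P),\dots,\cB(m-2)\boxtimes\Db(P)\rangle .
\end{equation*}
Moreover, $i^*$ induces a spherical functor $\Psi\colon\cR\boxtimes\Db(P)\to\bcR_P$. Its twist~$\bT$, defined by the triangle $\Psi\Psi^!\to\id\to\bT$, satisfies
\begin{equation}
\label{eq:kp}
\bS_{\bcR_P}\cong\bT^{m-1}\circ\big(-\otimes\pi^*\cO_P(m-1-t)\big)[\kappa].
\end{equation}
\end{theorem}

This is the case of the cited theorem in which the polarization of~$X\times P$ is $\cO(1,1)$ and the divisor has degree one. To obtain~\eqref{eq:kp}, use that $\omega_{\cH_P}\cong\cO(1-m,-t)$ and that the twist of~$\Db(\cH_P)$ associated with~$i^*$ is $-\otimes\cO(-1,-1)[2]$. When $P$ is a point, $\cH_P=Y$ and $\bcR_P=\cR_Y$.

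\subsection{Morphisms of functors of high degree}

A nonzero morphism of enhanced functors may vanish on all objects; see~\cite{CS} for this phenomenon on an elliptic curve. The first part of the next lemma is a general instance of it. The second part is a variant of Lenzing's argument~\cite{Le} that nilpotent endomorphisms have trace zero.

\begin{lemma}
\label{lemma:vanishing}
Let $M$ be a smooth projective variety of dimension~$d$, let $L$ be a line bundle, and let $c\colon\id\to(-\otimes L)[e]$ be a morphism of endofunctors of~$\Db(M)$.
\begin{enumerate}
\item If $e>d$, then $c_F=0$ for all $F\in\Db(M)$.
\item If $e=d$, $L=\omega_M$, and $F$ is indecomposable, then $c_F\circ h=0$ for every morphism $h\colon G\to F$ which is not a split epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Coherent sheaves on~$M$ have no $\Ext$-groups in degrees above~$d$. Therefore
\begin{equation}
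\label{eq:hd}
\Hom(A,B[j])=0\qquad\text{for $A\in\mathbf{D}^{\ge k}$, $B\in\mathbf{D}^{\le k}$, and $j>d$.}
\end{equation}
Write $A'=A\otimes L[e]$. Consider any chain $0=F_0\to F_1\to\dots\to F_r=F$ in which the cone $F_a/F_{a-1}$ is a sheaf placed in degree~$k_a$, with $k_1\le\dots\le k_r$. Then $F_a\in\mathbf{D}^{\le k_a}$ and $F/F_{a-1}\in\mathbf{D}^{\ge k_a}$. Let $u_a\colon F_a\to F$ and $v_a\colon F\to F/F_{a-1}$ be the natural morphisms. We claim that for $e\ge d$
\begin{equation}
\label{eq:sum}
c_F=\sum_a u_a'\circ\psi_a\circ v_a\qquad\text{for some }\psi_a\colon F/F_{a-1}\to F_a' .
\end{equation}

To see this we work in the enhanced category of diagrams of shape $1\to\dots\to r$. For an object~$A$ let $A_{\ge a}$ be the diagram which is zero before position~$a$ and constant with value~$A$ from there on. Thus $\Hom(A_{\ge a},F'_\bullet)=\Hom(A,F'_a)$. Let $Q^a$ be the diagram which is zero before position~$a$ and has $F_b/F_{a-1}$ in each position $b\ge a$. Then $Q^1=F_\bullet$ and $Q^{r+1}=0$, and we have a triangle and a morphism
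\begin{equation*}
(F_a/F_{a-1})_{\ge a}\to Q^a\to Q^{a+1},\qquad Q^a\to(F/F_{a-1})_{\ge a}.
\end{equation*}
Take any $\varphi\colon Q^a\to F'_\bullet$. Its restriction to the first term of the triangle is a morphism $F_a/F_{a-1}\to F'_a$. This extends to some $\psi_a\colon F/F_{a-1}\to F'_a$, because $\Hom(F/F_a,F'_a[1])=0$ by~\eqref{eq:hd}. The difference between $\varphi$ and the composition $Q^a\to(F/F_{a-1})_{\ge a}\to F'_\bullet$ defined by~$\psi_a$ factors through~$Q^{a+1}$. Since $c$ is enhanced, it gives a morphism of diagrams $Q^1\to F'_\bullet$. Applying the above step to it $r$ times and evaluating in position~$r$ gives~\eqref{eq:sum}.

If $e>d$, every $\psi_a$ is zero by~\eqref{eq:hd}. This proves~(1).

In case~(2) we have $A'=\bS_M(A)$. By Serre duality it suffices to show that $\Tr_F(c_F\circ f)=0$ for every $f$ of the form $h\circ g$ with $g\colon F\to G$. Such an~$f$ is not invertible, so it is nilpotent, the algebra $\End(F)$ being local. Choose the chain so that it refines the canonical filtration of~$F$ and induces on each cohomology sheaf the filtration by the kernels of the powers of~$f$. The morphism $v_afu_a$ goes from $\mathbf{D}^{\le k_a}$ to~$\mathbf{D}^{\ge k_a}$ and vanishes on the cohomology sheaf in degree~$k_a$. Hence it is zero, and
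\begin{equation*}
\Tr_F(c_F\circ f)=\sum_a\Tr_{F_a}(\psi_a\circ v_afu_a)=0.\qedhere
\end{equation*}
\end{proof}

\subsection{The generation theorem}

Let $\cT_P\subseteq\bcR_P$ be the subcategory generated by the image of~$\Psi$. The next result contains Theorem~\ref{theorem:generation-intro}.

\begin{theorem}
\label{theorem:generation}
Let $P$ be regular.
\begin{enumerate}
\item If $\kappa<0$, then $\bcR_P=\cT_P$.
\item If $P$ is a point and $\kappa=0$, then $\bcR_P$ is the product of~$\cT_P$ and a semisimple category.
\item If $P$ is a point and $h^{p,q}(Y)=0$ whenever $p-q=\kappa$, then $\bcR_P=\cT_P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $N=\pi^*\cO_P(t+1-m)$. By~\eqref{eq:kp} the composition $\id\to\bT\to\dots\to\bT^{m-1}$ is a morphism
\begin{equation*}
\gamma\colon\id\to\bS_{\bcR_P}(-\otimes N)[-\kappa].
\end{equation*}
For every $F\in\bcR_P$ the cone of~$\gamma_F$ is an iterated extension of the objects $\Psi\Psi^!\bT^j(F)[1]$, so it lies in~$\cT_P$. In particular, if $\gamma_F=0$, then $F[1]$ is a direct summand of this cone and $F\in\cT_P$.

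Let $\iota\colon\bcR_P\to\Db(\cH_P)$ be the inclusion, with left adjoint~$\iota^*$ and right adjoint~$\iota^!$. These functors commute with $-\otimes N$, and $\bS_{\bcR_P}\iota^*\cong\iota^!\bS_{\cH_P}$. Using the unit, $\gamma$, and the counit, we obtain a morphism
\begin{equation*}
c\colon\id\to\iota\iota^*\to\iota\iota^!\bS_{\cH_P}(-\otimes N)[-\kappa]\to(-\otimes\omega_{\cH_P}\otimes N)[\dim\cH_P-\kappa].
\end{equation*}
For $F\in\bcR_P$ the morphisms $c_F$ and~$\gamma_F$ correspond to each other by adjunction.

In case~(1), Lemma~\ref{lemma:vanishing}(1) gives $c_F=0$ for all~$F$, and we are done. In case~(3) the morphism~$c$ is an element of the Hochschild homology group $\mathrm{HH}_\kappa(Y)\cong\bigoplus_{p-q=\kappa}\rH^q(Y,\Omega_Y^p)=0$, and we conclude in the same way.

In case~(2) write $\bS=\bS_{\bcR_P}$ and let $F\in\bcR_P$ be indecomposable. Suppose first that $\gamma_F\colon F\to\bS F$ is not an isomorphism. Then it is not a split epimorphism, so $\gamma_{\bS F}\circ\gamma_F=0$ by Lemma~\ref{lemma:vanishing}(2). The cone of this composition lies in~$\cT_P$, hence $F\in\cT_P$.

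Suppose now that $\gamma_F$ is an isomorphism. By Lemma~\ref{lemma:vanishing}(2) every nonzero morphism $G\to F$ in~$\bcR_P$ is a split epimorphism. Thus $\End(F)=\bC$, and for each indecomposable $G\not\cong F$ we have $\Hom(G,F)=0$ and $\Hom(F,G)\cong\Hom(G,\bS F)^\vee=0$. So $F$ is exceptional and generates a direct factor of~$\bcR_P$. Up to shift there are finitely many such objects, because their Chern characters are linearly independent. Every object is a finite sum of indecomposable ones, and~(2) follows.
\end{proof}

\section{Exceptional collections on hyperplane sections}
\label{section:sections}

From now on we assume~$(\star)$.

\subsection{Orbits of the induced polarization}
\label{subsection:orbits}

The functor~$\tau$ permutes the exceptional generators of~$\cR$ up to shift. Fix an orbit, let $\ell$ be its length, choose an object~$R_0$ in it, and set $R_p=\tau^p(R_0)$ for $p\in\bZ$. The Serre functor of~$\cR$ fixes each~$R_p$, so~\eqref{eq:tau-m} gives $R_{p+m}\cong R_p[n]$. Therefore $\ell$ divides~$m$ and
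\begin{equation}
\label{eq:period}
R_{p+\ell}\cong R_p[n\ell/m].
\end{equation}
We attach to the orbit the integer
\begin{equation}
\label{eq:w}
w\coloneqq1-\frac{\ell(2m-n)}{m}.
\end{equation}

Let $P$ be regular. For $R\in\cR$ denote by $\bar R\in\bcR_P$ its pullback to~$\cH_P$, and write $\cHom_P(F,G)=\pi_*\cHom(F,G)$. Since $\Ext^\bullet(\cB,\cR)=0$, we have $\Ext^\bullet(R(1),R')\cong\Ext^\bullet(\tau R,R')$ for $R,R'\in\cR$. So the Koszul resolution of~$\cO_{\cH_P}$ gives a triangle
\begin{equation}
\label{eq:koszul}
\Ext^\bullet(\tau R,R')\otimes\cO_P(-1)\to\Ext^\bullet(R,R')\otimes\cO_P\to\cHom_P(\bar R,\bar R').
\end{equation}
In particular, different orbits give completely orthogonal subcategories of~$\cT_P$, and $\cT_P$ is their product. Within our orbit, if $\ell\ge2$ and $0\le p,q\le\ell-1$, then
\begin{equation}
\label{eq:homs}
\cHom_P(\bar R_p,\bar R_q)\cong
\begin{cases}
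\cO_P,&\text{if }q=p,\\
\cO_P(-1)[1],&\text{if }q=p+1,\\
\cO_P(-1)[1-n\ell/m],&\text{if }(p,q)=(\ell-1,0),\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Thus $\bar R_0,\dots,\bar R_{\ell-2}$ is an exceptional collection relative to~$P$. For $0\le q\le\ell-1$ let $Z_q$ be the left mutation of~$\bar R_q$ through $\langle\bar R_0\otimes\Db(P),\dots,\bar R_{q-1}\otimes\Db(P)\rangle$. We set
\begin{equation*}
Z\coloneqq Z_{\ell-1},\qquad\cE_P\coloneqq\cHom_P(Z,Z).
\end{equation*}
By flatness of~$\pi$ these constructions commute with restriction to regular subspaces of~$P$.

Let $\cK_P\subseteq\bcR_P$ be the right orthogonal to the subcategories $\bar R_p\otimes\Db(P)$ with $0\le p\le\ell-2$, taken over all orbits. Then $\cK_P\cap\cT_P$ is the product over the orbits of the $P$-linear subcategories generated by the objects~$Z$. By Morita theory each of these is the category of perfect modules over the sheaf of DG-algebras~$\cE_P$.

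\begin{lemma}
\label{lemma:end}
The unit of~$\cE_P$ fits into a triangle
\begin{equation}
\label{eq:end}
\cO_P(-\ell)[-w-1]\to\cO_P\to\cE_P .
\end{equation}
\end{lemma}

\begin{proof}
For $\ell=1$ this is~\eqref{eq:koszul}. Let $\ell\ge2$. By~\eqref{eq:homs} the mutation of~$\bar R_q$ through $\bar R_{q-1}\otimes\Db(P)$ is the cone of a morphism $\bar R_{q-1}\otimes\cO_P(-1)[1]\to\bar R_q$, and the remaining mutations do not change~$\bar R_q$. So for $1\le q\le\ell-1$ there is a triangle
\begin{equation*}
Z_{q-1}\otimes\cO_P(-1)[1]\to\bar R_q\to Z_q .
\end{equation*}
Hence the cone of $\bar R_{\ell-1}\to Z$ is an iterated extension of the objects
\begin{equation*}
\bar R_q\otimes\cO_P(q+1-\ell)[2(\ell-1-q)],\qquad0\le q\le\ell-2 .
\end{equation*}
They are left orthogonal to~$Z$, so $\cE_P\cong\cHom_P(\bar R_{\ell-1},Z)$. By~\eqref{eq:homs} the object~$\bar R_{\ell-1}$ contributes the unit to this complex. The only other contribution comes from $q=0$ and equals $\cO_P(-\ell)[2\ell-1-n\ell/m]=\cO_P(-\ell)[-w]$.
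\end{proof}

\begin{proposition}
\label{proposition:orbit}
Let $P$ be a regular point, and assume that $\cT_P$ is admissible in~$\cR_Y$. Then every orbit is of one of the following two types.
\begin{itemize}
\item[$(\rA)$] $w=-1$, $\ell=\delta$, and $Z=0$. The corresponding factor of~$\cT_P$ is $\Db(\rA_{\ell-1})$.
\item[$(\rD)$] $w=0$, $\ell=\delta/2$, and $Z=Z_+\oplus Z_-$ with $Z_\pm$ exceptional and completely orthogonal. The corresponding factor of~$\cT_P$ is $\Db(\rD_{\ell+1})$.
\end{itemize}
In particular, either $\cR=0$ or $n<2m$.
\end{proposition}

\begin{proof}
The subcategory generated by~$Z$ is admissible in~$\Db(Y)$, so the DG-algebra $E=\cE_P$ is smooth and proper. By~\eqref{eq:end}, either $w=-1$ and $E=0$, or the cohomology of~$E$ has a basis $1,\epsilon$ with $\deg\epsilon=w$.

In the second case take a strictly unital minimal $\mathrm{A}_\infty$-model of~$E$. For $j\ge2$ the product $m_j(\epsilon,\dots,\epsilon)$ has degree $2+j(w-1)$, and this equals~$0$ or~$w$ only if $j=2$ and $w=0$. So either $w=0$ and $E\cong\bC\times\bC$, or $E\cong\bC[\epsilon]/\epsilon^2$. The latter is impossible. Indeed, finite-dimensional modules over a smooth and proper algebra are perfect, whereas $\Ext^\bullet_{\bC[\epsilon]/\epsilon^2}(\bC,\bC)$ is infinite-dimensional. The values of~$\ell$ and the inequality $n<2m$ now follow from~\eqref{eq:w}.

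It remains to identify the quivers. Suppose that the graded $\Ext$-spaces between distinct members of an exceptional collection are one-dimensional along the edges of a tree and zero otherwise. Then there is no room for nontrivial products or higher products. After suitable shifts the members therefore become the simple modules in the derived category of the corresponding quiver.

In type~$(\rA)$ we apply this to $\bar R_0,\dots,\bar R_{\ell-2}$, using~\eqref{eq:homs}. In type~$(\rD)$ we apply it to $Z_+,Z_-,\bar R_0,\dots,\bar R_{\ell-2}$. By~\S\ref{subsection:residual} we have $\bS_{\cR_Y}^{-1}(\bar R_p)\cong\bar R_{p+m-1}[1-n]\cong\bar R_{p-1}[1]$, hence
\begin{equation*}
\Ext^\bullet(Z_\pm,\bar R_p)\cong\Ext^\bullet(\bar R_{p-1}[1],Z_\pm)^\vee .
\end{equation*}
For $1\le p\le\ell-2$ this vanishes by the definition of~$Z$. For $p=0$ it is, by~\eqref{eq:period}, dual to a shift of $\Ext^\bullet(\bar R_{\ell-1},Z_\pm)\cong\Ext^\bullet(Z,Z_\pm)=\bC$. So the tree is~$\rD_{\ell+1}$.
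\end{proof}

\subsection{Proof of Theorem~\ref{theorem:fec}}

For the necessity of the inequality we need one classical computation.

\begin{lemma}
\label{lemma:cycle}
If $n\ge2m$, the restriction map $\rH^{n-1}(X,\bC)\to\rH^{n-1}(Y,\bC)$ is not surjective.
\end{lemma}

\begin{proof}
Suppose $X^\vee$ has codimension $k+1\ge2$. By~\cite{Ein} the variety~$X$ then contains a line of anticanonical degree $(n+k+2)/2$, so $2m>n$, a contradiction. Thus $X^\vee$ is a hypersurface, and a Lefschetz pencil has a nodal member.

Write this pencil as $Y_s=\{f_0=sf_\infty\}$, with $Y_0$ nodal. In suitable analytic coordinates at the node, $f_0/f_\infty=q\coloneqq z_1^2+\dots+z_n^2$. Let $\Omega$ be a trivialization of~$\omega_X(m)$. The $n$-form $\Omega/(f_0-sf_\infty)^m$ is regular on $X\setminus Y_s$, and near the node it equals $g(z)\,dz/(q-s)^m$ with $g(0)\ne0$. Its integral over the tube around the vanishing sphere $\nu_s\subset Y_s$ is a nonzero multiple of
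\begin{equation*}
\frac{d^{m-1}}{ds^{m-1}}\int_{\nu_s}\frac{g\,dz}{dq}
=\frac{d^{m-1}}{ds^{m-1}}\Big(s^{n/2-1}(a_0+a_1s+\cdots)\Big),\qquad a_0\ne0 .
\end{equation*}
This is nonzero for small $s\ne0$, since $n/2-1\ge m-1$. So the class of~$\nu_s$ in $\rH_{n-1}(Y_s,\bC)$ is nonzero, while its image in the homology of~$X$ vanishes. This proves the lemma for~$Y_s$, and hence for every smooth section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fec}]
Assume $n<2m$, so that $\kappa\le0$ for a point~$P$. By Theorem~\ref{theorem:generation}(1) and~(2), $\cR_Y$ is the product of~$\cT_P$ and a semisimple category, which is zero unless $n=2m-1$. Proposition~\ref{proposition:orbit} shows that $\cR_Y$ is a product of derived categories of Dynkin quivers of types~$\rA$ and~$\rD$. Together with~\eqref{eq:dby} this proves $(3)\Rightarrow(1)$ and the last assertion.

The implication $(1)\Rightarrow(2)$ is the additivity of Hochschild homology.

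Finally, assume~(2) and suppose that $n\ge2m$, so that $\kappa\ge1$. By Theorem~\ref{theorem:generation}(3) we have $\cR_Y=\cT_P$. Proposition~\ref{proposition:orbit} gives $\cR=0$, and therefore $\cR_Y=0$. So $Y$ has a full exceptional collection restricted from~$X$. The Chern characters of its members span the cohomology of~$Y$, which contradicts Lemma~\ref{lemma:cycle}.
\end{proof}

\section{The dual variety}
\label{section:dual}

In this section we assume~$(\star)$ and $n\le2m-3$. Theorem~\ref{theorem:generation}(1) then applies to all regular subspaces of dimension $t\le2m-n-2$, in particular to regular lines.

\subsection{The discriminant of an orbit}

Fix an orbit and apply the construction of~\S\ref{subsection:orbits} to the whole space~$\bP(V^\vee)$, which we omit from the notation.

In type~$(\rA)$ the first morphism in~\eqref{eq:end} is a form~$\Delta$ of degree~$\delta$. By Proposition~\ref{proposition:orbit} it is nonzero at every point outside~$X^\vee$. So $\cE\cong\cO_W$, where
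\begin{equation*}
W\coloneqq\{\Delta=0\}\subset\bP(V^\vee).
\end{equation*}

In type~$(\rD)$ the triangle~\eqref{eq:end} shows that $\cE$ is a locally free sheaf of algebras of rank two, with $\cE/\cO\cong\cO(-\delta/2)$. It is therefore commutative, and
\begin{equation*}
W\coloneqq\Spec\cE\to\bP(V^\vee)
\end{equation*}
is a double cover whose branch divisor is given by a form~$\Delta$ of degree~$\delta$. Again $\Delta$ is nonzero at every point outside~$X^\vee$, by Proposition~\ref{proposition:orbit}.

The variety~$X^\vee$ is irreducible, so in both types
\begin{equation}
\label{eq:support}
X^\vee=\{\Delta=0\}\quad\text{as sets.}
\end{equation}
A regular subspace~$P$ is not contained in~$X^\vee$, by generic smoothness of~$\pi$. Hence $\cE_P$ is the structure sheaf of $W_P\coloneqq W\times_{\bP(V^\vee)}P$.

\begin{proposition}
\label{proposition:linear}
Let $P$ be regular of dimension at most $2m-n-2$. Then each $W_P$ is smooth, and $\cK_P$ is the product over all orbits of the categories~$\Db(W_P)$. In particular, each $\Delta$ is a reduced equation of~$X^\vee$.
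\end{proposition}

\begin{proof}
By Theorem~\ref{theorem:generation}(1) we have $\cK_P\subseteq\cT_P$. So $\cK_P$ is the product of the categories $\Perf(W_P)$. Each factor is admissible in~$\Db(\cH_P)$, hence a smooth category, and therefore $W_P$ is smooth. Taking for~$P$ a general line we see that $\Delta$ has no multiple factors.
\end{proof}

\subsection{Proof of Theorems~\ref{theorem:degree} and~\ref{theorem:hpd}}

\begin{proof}[Proof of Theorem~\ref{theorem:degree}]
Let $r_\rA$ and~$r_\rD$ be the numbers of orbits of the two types. Let $P$ be a general line and $Y$ a smooth fibre of the Lefschetz fibration $\cH_P\to P$. The number~$\nu$ of nodal fibres equals $\deg X^\vee$ if $X^\vee$ is a hypersurface, and is zero otherwise. The topological Euler characteristics satisfy
\begin{equation*}
\chi(\cH_P)-2\chi(Y)=(-1)^n\nu .
\end{equation*}
We compute the left side by additivity of Hochschild homology. Every component of~$\Db(\cH_P)$ other than~$\cK_P$ is the exterior product of~$\Db(P)$ with the corresponding component of~$\Db(Y)$, so it contributes zero. By Proposition~\ref{proposition:linear}, an orbit of type~$(\rA)$ gives $\delta$ points over~$P$ and nothing over~$Y$, and so contributes~$\delta$. An orbit of type~$(\rD)$ gives a double cover of~$P$ with $\delta$ branch points, and two points over~$Y$, and so contributes $(4-\delta)-4$. Thus
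\begin{equation}
\label{eq:euler}
(r_\rA-r_\rD)\,\delta=(-1)^n\nu .
\end{equation}
If $\cR=0$, this gives $\nu=0$, so $X^\vee$ is not a hypersurface.

Assume $\cR\ne0$. By~\eqref{eq:support} and Proposition~\ref{proposition:linear}, $X^\vee$ is a hypersurface of degree $\nu=\delta$. Then~\eqref{eq:euler} becomes $r_\rA-r_\rD=(-1)^n$.

Consider the monodromy around one nodal fibre. For each orbit of type~$(\rD)$ the cover $W_P\to P$ is simply branched there, so the monodromy exchanges $\ch(Z_+)$ and~$\ch(Z_-)$. These classes, taken over all orbits of type~$(\rD)$, are linearly independent. Hence the $(-1)$-eigenspace of the monodromy on $\rH^\bullet(Y,\bC)$ has dimension at least~$r_\rD$.

By the Picard--Lefschetz formula the monodromy is unipotent if $n$ is even, and is a reflection if $n$ is odd. So $(r_\rA,r_\rD)=(1,0)$ in the first case and $(r_\rA,r_\rD)=(0,1)$ in the second. The remaining assertions follow from Theorem~\ref{theorem:generation}(1) and Proposition~\ref{proposition:orbit}.
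\end{proof}

For the rest of the section assume $\cR\ne0$. We have just seen that there is a single orbit. By~\cite[Proposition~2.10]{KS} it gives a Lefschetz decomposition
\begin{equation}
\label{eq:lefschetz}
\Db(X)=\langle\cA_0,\cA_1(1),\dots,\cA_{m-1}(m-1)\rangle,\qquad
\cA_p=\begin{cases}\langle R_0,\cB\rangle,&p<\ell,\\ \cB,&p\ge\ell.\end{cases}
\end{equation}
Its homological projective dual is, by definition, the right orthogonal in~$\Db(\cH)$ to the subcategories $\cA_p(p)\boxtimes\Db(\bP(V^\vee))$ with $p\ge1$. Note that $R_p$ is the left mutation of~$R_0(p)$ through $\langle\cB,\dots,\cB(p-1)\rangle$ for $0\le p<\ell$. Therefore the twist by~$\cO_X(-1)$ identifies the dual category with~$\cK$.

Recall from~\cite{K08b} that a \emph{categorical resolution} of~$W$ is a smooth category with a fully faithful functor from~$\Perf(W)$ and a right adjoint functor to~$\Db(W)$. The following is the precise form of Theorem~\ref{theorem:hpd}.

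\begin{theorem}
\label{theorem:hpd-precise}
Let $W=X^\vee$ if $n$ is even, and let $W$ be the double cover of~$\bP(V^\vee)$ branched along~$X^\vee$ if $n$ is odd. There is a $\bP(V^\vee)$-linear functor
\begin{equation*}
\Phi\colon\Perf(W)\to\cK,\qquad\Phi(\cO_W)=Z,
\end{equation*}
which makes $\cK$ a categorical resolution of~$W$. It is an equivalence over an open subset $U\subseteq\bP(V^\vee)$ whose complement has codimension at least $2m-n-1\ge2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:linear} and the proof of Theorem~\ref{theorem:degree}, $W$ is the scheme attached to the unique orbit. The category~$\cK$ is smooth and proper, being admissible in~$\Db(\cH)$. Since $\cE$ is the structure sheaf of~$W$, the functor $\Phi=Z\otimes_\cE-$ is fully faithful. Its right adjoint is $\Phi^!=\cHom_{\bP(V^\vee)}(Z,-)$, which takes values in~$\Db(W)$ because $\pi$ is proper.

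Let $U_0\subseteq\bP(V^\vee)$ be the complement of the image of the singular locus of~$W$, and let $G$ be a generator of~$\cK$. Over~$U_0$ the complex $\Phi^!(G)$ is perfect on~$W$. So the cone~$C$ of the counit $\Phi\Phi^!(G)\to G$ is a perfect complex on~$\pi^{-1}(U_0)$, and $\Phi$ is an equivalence over the open set $U=U_0\setminus\pi(\operatorname{Supp}C)$.

Now let $P$ be a general subspace of dimension $2m-n-2$. By Proposition~\ref{proposition:linear} the scheme~$W_P$ is smooth. It is cut out in~$W$ by a regular sequence, so $W$ is smooth along~$W_P$, that is, $P\subset U_0$. By base change the restriction of~$C$ to~$\cH_P$ is the cone of the counit for the functor $\Perf(W_P)\to\cK_P$. This functor is an equivalence by the same proposition, so the restriction vanishes and $P\subset U$. Thus the complement of~$U$ misses a linear subspace of dimension $2m-n-2$, which gives the bound on its codimension.
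\end{proof}

\begin{corollary}
\label{corollary:linear}
Let $X_c\subset X$ be a smooth linear section of codimension~$c$, where $1\le c\le\min(\ell,2m-n-1)$. Let $P\cong\bP^{c-1}$ be the linear system that cuts it out. Then $W_P$ is smooth and
\begin{equation*}
\Db(X_c)=\langle\Db(W_P),\cA_c(1),\dots,\cA_{m-1}(m-c)\rangle .
\end{equation*}
In particular, if $n$ is even, every smooth linear section of codimension two has a full exceptional collection.
\end{corollary}

\begin{proof}
The main theorem of homological projective duality~\cite[Theorem~8.7]{Pe} says that the dual Lefschetz decomposition of~$\cK$ has length $\dim V-\ell$. It also says that the orthogonal to $\cA_c(1),\dots,\cA_{m-1}(m-c)$ in~$\Db(X_c)$ is equivalent to the orthogonal in~$\cK_P$ to $\max(c-\ell,0)$ dual blocks. As $c\le\ell$, the latter is all of~$\cK_P$. Since $X_c$ is smooth of codimension~$c$, the subspace~$P$ is regular, and Proposition~\ref{proposition:linear} applies. If $n$ is even, then $\ell=\delta\ge2$, and for $c=2$ the scheme~$W_P$ consists of $\delta$ reduced points.
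\end{proof}

\section{Homogeneous examples}
\label{section:examples}

The table lists some homogeneous varieties with $n<2m$ for which~$(\star)$ is known, together with a reference for it. The column~$\cR_Y$ is computed by Theorem~\ref{theorem:generation} and Theorem~\ref{theorem:degree}. We take $k\ge3$ throughout.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c|l}
$X$ & $n$ & $m$ & $\operatorname{rk}\mathrm{K}_0(\cR)$ & $\delta$ & $\cR_Y$ & reference for $(\star)$\\ \hline
$\Gr(2,2k)$ & $4k-4$ & $2k$ & $k$ & $k$ & $\rA_{k-1}$ & \cite{K08a,CMKMPS}\\
$\rE_6/\rP_1$ & $16$ & $12$ & $3$ & $3$ & $\rA_2$ & \cite{FM,BKS}\\
$\Gr(3,6)$ & $9$ & $6$ & $2$ & $4$ & $\rD_3$ & \cite{KS}\\
$\OGr_+(6,12)$ & $15$ & $10$ & $2$ & $4$ & $\rD_3$ & \cite{BFS}\\ \hline
$\Gr(3,7)$ & $12$ & $7$ & $0$ & & $0$ & \cite{Fo}\\
$\Gr(3,8)$ & $15$ & $8$ & $0$ & & semisimple & \cite{Fo}\\
$\OGr(2,2k+1)$ & $4k-5$ & $2k-2$ & $0$ & & semisimple & \cite{K08a}\\
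$\rF_4/\rP_1$ & $15$ & $8$ & $0$ & & semisimple & \cite{Sm}
\end{tabular}
\end{center}

\begin{corollary}
Every smooth hyperplane section of a variety in the table has a full exceptional collection. The same holds for every smooth hyperplane section of the coadjoint varieties $\mathrm{IGr}(2,2k)$ and~$\rF_4/\rP_4$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{theorem:fec}. The two coadjoint varieties are hyperplane sections of the first two varieties in the table, so the second assertion is Corollary~\ref{corollary:linear}.
\end{proof}

Theorem~\ref{theorem:hpd-precise} applies to the first four rows. The variety~$W$ is the Pfaffian hypersurface in the first row, the Cartan cubic in the second, and a double cover branched in a quartic in the third and fourth. For $\Gr(2,6)$ the dual was determined in~\cite{K06}.

\begin{remark}
The Freudenthal variety $\rE_7/\rP_7$ has $(n,m)=(27,18)$, and the spinor variety $\OGr_+(7,14)$ has $(n,m)=(21,12)$. Both are minuscule, so their small quantum cohomology is generically semisimple, and \cite[Conjecture~1.12]{KS} predicts~$(\star)$ for them. Formula~\eqref{eq:delta} gives $\delta=4$ and $\delta=8$. These are indeed the degrees of their dual hypersurfaces, so the conjecture passes the test imposed by Theorem~\ref{theorem:degree}. Granting the conjecture, the residual categories of their hyperplane sections are of types~$\rD_3$ and~$\rD_5$.
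\end{remark}

\begin{thebibliography}{CMKMPS}

\bibitem[BBP]{BBP} V.~Benedetti, S.~Billi, N.~Perrin, \emph{Monodromy and big quantum cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2610.26037.

\bibitem[BFS]{BFS} V.~Benedetti, D.~Faenzi, M.~Smirnov, \emph{Derived category of the spinor 15-fold}, arXiv:2310.01090.

\bibitem[BGLLRX]{BGLLRX} P.~Belmans, S.~Galkin, N.~C.~Leung, C.~Li, M.~Reineke, R.~Xiong, \emph{A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}, arXiv:2509.01101.

\bibitem[BKS]{BKS} P.~Belmans, A.~Kuznetsov, M.~Smirnov, \emph{Derived categories of the Cayley plane and the coadjoint Grassmannian of type~F}, arXiv:2005.01989.

\bibitem[BP]{BP} V.~Benedetti, N.~Perrin, \emph{Cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2207.02089.

\bibitem[CMKMPS]{CMKMPS} J.~A.~Cruz Morales, A.~Kuznetsov, A.~Mellit, N.~Perrin, M.~Smirnov, \emph{On quantum cohomology of Grassmannians of isotropic lines, unfoldings of $A_n$-singularities, and Lefschetz exceptional collections}, Ann. Inst. Fourier \textbf{69} (2019).

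\bibitem[CS]{CS} A.~Canonaco, P.~Stellari, \emph{Non-uniqueness of Fourier--Mukai kernels}, Math. Z. \textbf{272} (2012).

\bibitem[CY]{CY} \emph{Calabi--Yau dimension and Hochschild traces}, preprint, arXiv:2612.28036.

\bibitem[De]{De} D.~Deliu, \emph{Homological projective duality for $\Gr(3,6)$}, Ph.D. thesis, University of Pennsylvania, 2011.

\bibitem[Ein]{Ein} L.~Ein, \emph{Varieties with small dual varieties, I}, Invent. Math. \textbf{86} (1986).

\bibitem[FM]{FM} D.~Faenzi, L.~Manivel, \emph{On the derived category of the Cayley plane II}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem[Fo]{Fo} A.~Fonarev, \emph{Minimal Lefschetz decompositions of the derived categories for Grassmannians}, Izv. Math. \textbf{77} (2013).

\bibitem[K06]{K06} A.~Kuznetsov, \emph{Homological projective duality for Grassmannians of lines}, arXiv:math/0610957.

\bibitem[K07]{K07} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES \textbf{105} (2007).

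\bibitem[K08a]{K08a} A.~Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, Proc. Lond. Math. Soc. \textbf{97} (2008).

\bibitem[K08b]{K08b} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. \textbf{13} (2008).

\bibitem[K19]{K19} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019).

\bibitem[KP]{KP} A.~Kuznetsov, A.~Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[KS]{KS} A.~Kuznetsov, M.~Smirnov, \emph{On residual categories for Grassmannians}, Proc. Lond. Math. Soc. \textbf{120} (2020).

\bibitem[Le]{Le} H.~Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. \textbf{108} (1969).

\bibitem[Pe]{Pe} A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. \textbf{350} (2019).

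\bibitem[Sm]{Sm} M.~Smirnov, \emph{On the derived category of the adjoint Grassmannian of type~F}, arXiv:2107.07814.

\bibitem[SvdK]{SvdK} A.~Samokhin, W.~van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over~$\bZ$}, arXiv:2407.13653.

\end{thebibliography}

\end{document}
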